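\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A$'$}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\gen#1{\langle#1\rangle}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\POm{\mathrm{P}\Omega}
\def\Aut{\mathrm{Aut}}
\def\ve{\varepsilon}
\def\ul{\underline}
\def\bG{\mathbf G}
\def\bT{\mathbf T}
\def\bC{\mathbf C}

\begin{document}

\title{A local solvability criterion for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolfi, Guralnick, Herzog and Praeger proved that a finite group is solvable if any two conjugacy classes of elements of prime power order have representatives generating a solvable subgroup. We show that this criterion works one prime at a time. For $p\ge5$, a finite group $G$ is $p$-solvable if and only if, for every $p$-element $x$ and every element $y$ of prime power order, some $\gen{x,y^g}$ is solvable. We determine all simple groups for which this fails when $p=2$ or $3$, and prove the corresponding criterion for $\pi$-separability for every set of primes $\pi$. It follows that solvability can be tested using only $2$-, $3$- and $5$-elements $x$, and that every finite set of primes which suffices contains these three.
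\end{abstract}
\subjclass[2020]{20D10, 20D20, 20D06}
\keywords{Solvable groups, $\pi$-separable groups, finite simple groups}
\maketitle

\section{Introduction}

Thompson \cite{T} proved in 1968 that the solvability of a finite group can be read off from its $2$-generator subgroups. Dolfi, Herzog and Praeger \cite{DHP} showed that one solvable pair from each two conjugacy classes is enough. With Guralnick \cite[Theorem A]{DGHP} they then obtained the sharpest form of this criterion known to us:
\begin{quote}
\emph{A finite group $G$ is solvable provided that any two elements of prime power order have conjugates which generate a solvable subgroup.}
\end{quote}
This hypothesis involves all pairs of primes. We find out what it implies when it is imposed only on the pairs separated by a given set of primes $\pi$. Write $\pi(G)$ for the set of prime divisors of $|G|$, and recall that $G$ is \emph{$\pi$-separable} if each composition factor is a $\pi$-group or a $\pi'$-group.

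\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
$p_0$&$S$\\ \hline
$2$&$\PSL(2,q)$, where $q\ge4$ is even, or $q\equiv5\pmod 8$, or an odd power of $3$;\\
&${}^2B_2(q)$, $q\ge8$;\quad ${}^2G_2(q)$, $q\ge27$;\quad $\PSp(4,3)$;\quad $J_1$\\ \hline
$3$&$\PSL(3,2^f)$, $\gcd(f,6)=1$;\quad $\PSU(3,q)$, $q\equiv4,7\pmod9$;\quad ${}^2F_4(2)'$\\ \hline
\end{tabular}
\medskip
\caption{The exceptions}\label{exc}
\end{table}

\begin{theoremA}
Let $G$ be a finite group and $\pi$ a set of primes. Assume that, for every $p$-element $x$ with $p\in\pi$ and every $r$-element $y$ with $r\notin\pi$, there is $g\in G$ such that $\gen{x,y^g}$ is $\pi$-separable. Then, for each composition factor $S$ of $G$, either
\begin{enumerate}
\item $S$ is a $\pi$-group or a $\pi'$-group; or
\item $S$ is in Table~{\rm\ref{exc}}, and one of $\pi(S)\cap\pi$ and $\pi(S)\setminus\pi$ equals $\{p_0\}$.
\end{enumerate}
Conversely, if $S$ and $\pi$ are as in {\rm(2)}, then $G=S$ satisfies the assumption.
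\end{theoremA}

In particular, if $2,3,5$ all lie in $\pi$ or all lie outside $\pi$, then the assumption characterises $\pi$-separability. For a single prime the result reads as follows.

\begin{theoremAp}
Let $G$ be a finite group and $p$ a prime. If $p\le3$, assume that no composition factor of $G$ is in row $p$ of Table~{\rm\ref{exc}}. Then $G$ is $p$-solvable if and only if, for every $p$-element $x$ and every element $y$ of prime power order, $\gen{x,y^g}$ is solvable for some $g\in G$.
\end{theoremAp}

By Burnside's $p^aq^b$-theorem, a group which is $p$-solvable for all $p\ge5$ is solvable. So Theorem~A$'$ contains the criteria of \cite{DHP,DGHP}.

Our main tool is a theorem on simple groups. For a finite nonabelian simple group $S$, let $\Gamma(S)$ be the graph on $\pi(S)$ in which $p$ and $r$ are \emph{joined}, written $p\sim r$, if $S$ has a $p$-element $x$ and an $r$-element $y$ such that $\gen{x,y^\alpha}$ is nonsolvable for all $\alpha\in\Aut(S)$. Call $p\in\pi(S)$ \emph{strongly isolated} if each $p$-element and each element of prime power order have $S$-conjugates generating a solvable group. By \cite[Theorem B]{DGHP}, the graph $\Gamma(S)$ has an edge. Using the classification of finite simple groups, we find its connected components.

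\begin{theoremB}
Let $S$ be a finite nonabelian simple group. If $S$ is not isomorphic to a group in Table~{\rm\ref{exc}}, then $\Gamma(S)$ is connected. If $S$ is in the table, then $p_0$ is strongly isolated and the other primes form one component.
\end{theoremB}

Theorem~B is proved in Propositions~\ref{alt}, \ref{spor}, \ref{large}, \ref{small} and~\ref{excep}. It also tells us exactly which primes are needed in a test for solvability.

\begin{corollaryC}
For a finite set of primes $\sigma$, the following are equivalent.
\begin{enumerate}
\item A finite group $G$ is solvable whenever, for all $p\in\sigma$, all $p$-elements $x$ and all elements $y$ of prime power order, some $\gen{x,y^g}$ is solvable.
\item $\{2,3,5\}\subseteq\sigma$.
\end{enumerate}
\end{corollaryC}

When exceptional composition factors occur, they do not decide whether the assumption of Theorem~A holds: for $\pi=\{2\}$ it holds in $A_5$ and fails in $S_5$. We do not classify all such groups.

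\subsection{Related criteria}

Thompson's theorem has a probabilistic version \cite{GW} and a version for the solvable radical \cite{GKPS}; see \cite{TV} for further variations. By \cite[Theorem C]{DGHP}, the criterion of \cite{DHP} extends to every class of groups closed under subgroups, quotients and extensions. That result covers $\pi$-separable groups, but it tests all pairs of elements, of arbitrary orders. It rests on invariable generation of simple groups, which fails for elements of prime order in infinitely many groups of Lie type \cite{GSW}.

The closest local results concern Hall subgroups. Du \cite{Du} characterised $\pi$-separability by the existence of Hall $\pi$-, $\pi'$- and $\{p,r\}$-subgroups, for $p\in\pi$ and $r\notin\pi$; see also \cite{Ch}. Tyutyanov and Kniahina \cite{TK} proved the following.

\begin{theorem}
If $p\ge5$ and a finite group $G$ has a Hall $\{p,r\}$-subgroup for each prime $r$, then $G$ is $p$-solvable.
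\end{theorem}

This is a consequence of Theorem~A$'$, since a Hall $\{p,r\}$-subgroup meets every class of $p$-elements and of $r$-elements. The condition on elements is weaker than the existence of such a subgroup, as the primes $2$ and $5$ in $A_5$ show.

The use of primitive prime divisors, the passage to subgroups with two prime divisors, the use of the Borel--Tits theorem and the reduction to simple groups all come from \cite{DHP,DGHP}. Those papers choose one convenient pair of primes, whereas here every prime must be reached.

\section{Alternating and sporadic simple groups}

We write $n_p$ for the $p$-part of an integer $n$. We begin with two lemmas that are used throughout.

\begin{lemma}\label{hall}
Suppose that no composition factor of a finite group $X$ has order divisible by $pr$. If $x\in X$ is a $p$-element and $y\in X$ is an $r$-element, then $\gen{x^g,y}$ is a $\{p,r\}$-group, and so is solvable, for some $g\in X$.
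\end{lemma}

\begin{proof}
By a theorem of Chunikhin (see \cite{Ha}), such a group $X$ has a Hall $\{p,r\}$-subgroup. Now apply Sylow's theorem.
\end{proof}

Hence $p\sim r$ in $\Gamma(S)$ if there are a $p$-element $x$ and an $r$-element $y$ such that no $\{p,r\}$-subgroup contains both $y$ and an $\Aut(S)$-conjugate of $x$.

Usually we choose a prime $r$ for which $S$ has a cyclic Sylow $r$-subgroup. Then, unless stated otherwise, \emph{$y$ generates this Sylow subgroup, $R$ is its subgroup of order $r$, $N=N_S(R)$, and $H$ is an arbitrary $\{p,r\}$-subgroup containing $y$.}

\begin{lemma}\label{cyc}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $H=O_p(H)N_H(R)$. In particular, $H\le N$ if $R$ centralises $O_p(H)$.
\item[(b)] Suppose that $p\nmid|C_S(R)|$. Let $|S|_p=p^a$ and let $o$ be the order of $p$ modulo $r$. Then $O_p(H)$ has exponent at most $p^{\lfloor a/o\rfloor}$, and the $p$-elements of $H$ have order at most $p^{\lfloor a/o\rfloor}|N|_p$.
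\end{enumerate}
\end{lemma}

\begin{proof}
The solvable group $H/O_p(H)$ has a nontrivial normal $r$-subgroup, which is cyclic. So $O_p(H)R\trianglelefteq H$, and (a) follows by the Frattini argument. In (b), $R$ acts without fixed points on $O_p(H)$. Hence the chief factors of $O_p(H)R$ below $O_p(H)$ are elementary abelian of order $p^o$. Now use (a).
\end{proof}

If every $H$ lies in $N$, then $p\sim r$ as soon as some $p$-element has no $\Aut(S)$-conjugate in $N$. This happens if $S$ has a $p$-element of larger order than any in $N$. It also happens if $N$ has cyclic Sylow $p$-subgroups and $S$ has two $\Aut(S)$-classes of subgroups of order $p$.

The groups $A_5$ and $A_6$ will be treated as $\PSL(2,4)$ and $\PSL(2,9)$.

\begin{proposition}\label{alt}
If $n\ge7$, then $\Gamma(A_n)$ is connected.
\end{proposition}

\begin{proof}
Let $r\ge7$ be the largest prime not exceeding $n$. Then $3r\ge2n+1$, with equality only for $n=10$. For $n\ge30$ this follows from $r>5n/6$ \cite{Na}, and for smaller $n$ by inspection. So $y$ is an $r$-cycle and $n-r\le(r-1)/2$. We join each prime $p<r$ to $r$.

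Let $\Delta$ be the $H$-orbit containing the support of $y$. As $r>|\Delta|/2$, the solvable group $H^\Delta$ is primitive, and hence affine. If $|\Delta|=r$, then $H^\Delta\le\mathrm{AGL}(1,r)$. Otherwise $|\Delta|=p^k$ and $y$ fixes $p^j$ points of $\Delta$, where $p^k-p^j=r$. Thus $p=2$ and $r=2^k-1$, with $k$ odd. A point stabiliser is an irreducible subgroup of $\GL(k,2)$, so it has no nontrivial normal $2$-subgroup. By Lemma~\ref{cyc} it lies in a Singer normaliser, of odd order $rk$, and so it has order $r$.

In both cases a nonidentity element of $H^\Delta$ fixes at most one point. So every element of $H$ moves at most $n-r$ or at least $r-1$ points.

If $p=2$, take for $x$ an even $2$-element moving $r-3$ points. If $p$ is odd, $p\mid r-1$ and $n\ne10$, take $x$ of order $p$ moving $r-1-p\ge(r-1)/2$ points. In these cases the number of points moved lies strictly between $n-r$ and $r-1$. If $n=10$ and $p=3$, take a $9$-cycle, which preserves no set of size $7$. Finally, if $p\nmid r-1$, the $p$-elements of $H$ fix $\Delta$ pointwise, and we take a product of $\lfloor n/p\rfloor$ disjoint $p$-cycles. In no case does an $S_n$-conjugate of $x$ lie in $H$.
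\end{proof}

We treat five small groups of Lie type together with the sporadic groups.

\begin{proposition}\label{spor}
Theorem~B holds for the groups in Table~{\rm\ref{sptab}}.
\end{proposition}

\begin{table}[ht]
\scriptsize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|lrrlrl|lrrlrl|}\hline
$S$&$r$&$|N|$&$p,s$&$|N'|$&orders&$S$&$r$&$|N|$&$p,s$&$|N'|$&orders\\ \hline
$M_{11}$&11&55&$3,\ul5$&20&&$Ru$&29&406&$\ul7,13$&624&4\\
$M_{12}$&11&55&$3,\ul5$&40&&$O'N$&11&110&$\ul5,19$&114&4\\
$M_{22}$&11&55&$\ul5,7$&21&&$Ly$&67&1474&$\ul{11},37$&666&4\\
$M_{23}$&23&253&$7,\ul{11}$&55&&$HN$&19&171&$\ul3,11$&220&9\\
$M_{24}$&23&253&$7,\ul{11}$&110&&$Th$&19&342&&&4, 27\\
$J_1$ [2]&19&114&$\ul3,11$&110&&$Fi_{22}$&13&78&$\ul3,11$&110&8, 9\\
$J_2$ [2,3]&7&42&&&&$Fi_{23}$&17&272&$\ul2,23$&253&4\\
$J_3$&19&171&$\ul3,17$&136&&$Fi_{24}'$&29&406&$\ul7,23$&253&4\\
$J_4$&37&444&$\ul3,43$&602&8&$B$&47&1081&$\ul{23},31$&465&4\\
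$HS$&11&55&$\ul5,7$&42&&$M$&59&1711&$\ul{29},71$&2485&\\
$McL$&11&55&$\ul5,7$&42&9&${}^2F_4(2)'$ [3]&13&78&&&4\\
$Suz$&13&78&$\ul3,11$&110&8, 9&$\PSp(4,3)$ [2]&5&20&&&9\\
$Co_3$&23&253&$7,\ul{11}$&110&&$\PSL(6,2)$ [2]&31&155&$7,\ul5$&360&\\
$Co_2$&23&253&$7,\ul{11}$&110&4&$\Sp(6,2)$ [2]&7&42&&&9\\
$Co_1$&23&253&$13,\ul{11}$&660&4&$\Omega^+(8,2)$ [2]&7&42&&&9\\
$He$ [2]&17&136&&&&&&&&&\\ \hline
\end{tabular}
\medskip
\caption{Data for Proposition~\ref{spor}}\label{sptab}
\end{table}

\begin{proof}
The data come from \cite{ATLAS}, or from the natural module for $\PSL(6,2)$. In each row $r$ and $s$ divide $|S|$ exactly once, $C_S(R)=R$, and $N'$ is the normaliser of a subgroup of order $s$.

Lemma~\ref{cyc}(b) joins $r$ to every other prime that is neither underlined nor in brackets. Applied to the pair $p,s$, with $s$ in place of $r$, it gives an edge attaching the underlined prime. Whenever the bound in the lemma exceeds $1$, we use an element whose order is listed in the last column. For example, in $Suz$ the pairs $(2,13)$ and $(3,11)$ give the bounds $2^{\lfloor13/12\rfloor}\cdot2=4$ and $3^{\lfloor7/5\rfloor}=3$, and there are elements of orders $8$ and $9$.

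It remains to consider the primes in brackets.

Let $S=J_2$. For $p=3$ we have $H\le N=7{:}6$, and $S$ has two $\Aut(S)$-classes of subgroups of order $3$. Let $p=2$. The maximal subgroups of order divisible by $7$ are $\PSU(3,3)$ and $\PGL(2,7)$, so $|O_2(H)|\le2^5$. As $o=3$, the group $O_2(H)$ is elementary abelian. Thus $H$ has no element of order $8$, while $S$ has one.

Let $S=He$ and $p=2$. Then $H$ lies in a maximal subgroup $\Sp(4,4){:}2$. No proper parabolic subgroup of $\Sp(4,4)$ has order divisible by $17$, so $O_2(H)=[O_2(H),R]=1$. Thus $H\le17{:}8$, while $S$ has two $\Aut(S)$-classes of involutions.

Let $S=\PSL(6,2)$, $\Sp(6,2)$ or $\Omega^+(8,2)$, and $p=2$. By the Borel--Tits theorem \cite[3.1.3]{GLS}, either $H\le N$, or $H$ lies in a parabolic subgroup $2^5{:}\GL(5,2)$, $2^6{:}\GL(3,2)$ or $2^6{:}A_8$. In the latter case the image of $H$ in the Levi factor is $C_{31}$, $C_7$ or $2^3{:}7$. So $H$ has no element of order $8$, while $S$ has one.

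In $J_1$, the nontrivial $2$-elements form one class and every Sylow normaliser has even order. So $2$ is strongly isolated.

In ${}^2F_4(2)'$, the nontrivial $3$-elements form one class. The solvable subgroups $2^2.[2^8].S_3$, $5^2{:}4A_4$ and $13{:}6$ contain Sylow $2$-, $5$- and $13$-subgroups, respectively. So $3$ is strongly isolated.

In $\PSp(4,3)$, every $2$-element is conjugate into $2^4{:}A_5$, and hence into $2^4{:}D_{10}$. A $2$-element of $\Sp(4,3)$ has an eigenvalue $\pm1$, or has characteristic polynomial $(X^2+1)^2$ or $X^4+1$. In each case it preserves a nonzero totally isotropic subspace, whose stabiliser is solvable and contains a Sylow $3$-subgroup. So $2$ is strongly isolated.
\end{proof}

\section{Primitive prime divisors}

From now on $q$ is a power of a prime $\ell$. A prime $r$ is a \emph{primitive prime divisor} of $q^e-1$ if $q$ has order $e$ modulo $r$; then $r\equiv1\pmod e$. The next theorem is due to Zsigmondy \cite{Z} and Feit \cite{Fe}.

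\begin{theorem}\label{zs}
Let $e\ge3$. Then $q^e-1$ has a primitive prime divisor $r$ unless $(q,e)=(2,6)$. One can choose $r$ with $(q^e-1)_r>e+1$ unless $(q,e)$ is one of
\[(2,4),\ (2,6),\ (2,10),\ (2,12),\ (2,18),\ (3,4),\ (3,6),\ (5,6).\]
\end{theorem}

We need a lemma of a familiar kind, going back to It\^o and to Hall and Higman. Here $\varphi$ is Euler's function and $K=\overline{\mathbb F}_\ell$.

\begin{lemma}\label{lin}
Let $p,r,\ell$ be distinct primes, with $r$ odd. Let $P$ be a finite $p$-subgroup of $\GL(n,K)$ normalised by an $r$-element $y$ of order $m>1$. Suppose that the subgroup $R$ of order $r$ in $\gen y$ does not centralise $P$. Then $n\ge\varphi(m)$, and if $n=r-1$ then $n$ is a power of $p$. If $p$ is odd and $P\gen y$ preserves a nondegenerate bilinear form, then $n\ge2\varphi(m)$.
\end{lemma}

\begin{proof}
By \cite[5.3.8]{Go} we may assume that $P$ is special, that $\gen y$ is irreducible on $P/P'$, and that $R$ acts nontrivially there. Then every nonidentity element of $\gen y$ acts without fixed points on $P/P'$. Let $M$ be an irreducible $P\gen y$-submodule of $K^n$ on which $P$ is nontrivial. Let $\theta$ be an irreducible character of $P$ occurring in $M$, with $\gen y$-orbit of length $t$. Then $\dim M\ge t\,\theta(1)$. If $t=m$, this gives $\dim M\ge m$.

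Suppose that $t<m$. Then $z=y^t\ne1$ fixes $\theta$, so $\theta$ is nonlinear, of degree $p^k$ say. Now $P/Z(\theta)$ is a symplectic space of dimension $2k$ over $\mathbb F_p$, and $z$ preserves the form. An irreducible $\gen z$-submodule is totally isotropic of dimension $j$ or nondegenerate of dimension $2j$, where $j\le k$. Accordingly $m/t$ divides $p^j-1$ or $p^j+1$. Hence $\theta(1)\ge m/t-1$, and $\dim M\ge m-t\ge\varphi(m)$. If $n=r-1$, then $m=r$, $t=1$ and $n=\theta(1)$.

If $p$ is odd, then $P\gen y$ has odd order, so $M$ is not self-dual. The last assertion follows.
\end{proof}

Let $S=\hat S/Z(\hat S)$ be simple, where $\hat S$ is one of $\SL(n,q)$, $\SU(n,q)$, $\Sp(n,q)$ and $\Omega^\ve(n,q)$, with $q$ odd if $\hat S$ is orthogonal of odd dimension. The natural module $V$ is defined over $\mathbb F_Q$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. We refer to \cite{KL} for the standard facts used below. For $g\in\hat S$, let $\nu(g)$ be the least codimension of an eigenspace of $g$ on $V\otimes K$.

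Let $n/2<e\le n$ and $e\ge3$, with $e$ odd in the unitary case and even in the symplectic and orthogonal cases. An \emph{$e$-prime} is a prime $r\in\pi(S)$ that is a primitive prime divisor of $q^e-1$, or of $q^{2e}-1$ in the unitary case. The Sylow $r$-subgroups are then cyclic, and we identify $y$ with its lift of the same order.

We have $V=U\oplus W$, where $U=[V,R]$ is irreducible of dimension $e$ and $W=C_V(R)$. The preimage $\hat N$ of $N$ preserves $U$ and $W$. It acts on $U$ as a subgroup of $T.e\le\GL(1,Q^e).e$, where $T$ is cyclic of order $q^e-1$ (linear), $q^e+1$ (unitary) or $q^{e/2}+1$ (symplectic, orthogonal).

If $g\in\hat N$ induces a field automorphism of order $t>1$, it permutes the eigenlines of $y$ on $U\otimes K$ in cycles of length $t$. Its eigenspaces on $U\otimes K$ then have dimension at most $e/t$. A nonscalar element of $T$ has at least two eigenvalues, all of the same multiplicity. Therefore
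\begin{equation}\label{nu}
\text{each $g\in\hat N$ is scalar on $U$, so that $\nu(g)\le n-e$, or has $\nu(g)\ge e/2$.}
\end{equation}

\begin{lemma}\label{norm}
Let $r$ be an $e$-prime. Then $H\le N$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p=\ell$ and $W$ contains no nonzero singular vector (in the linear and symplectic cases, $W=0$);
\item[(b)] $p\ne\ell$ and $|y|>e+1$;
\item[(c)] $p\ne\ell$, $p$ is odd, and $S$ is symplectic or orthogonal;
\item[(d)] $p\ne\ell$, $e=n$, and $n$ is not a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{cyc} it suffices to show that $R$ centralises $O_p(H)$. In (a), $y$ lies in no proper parabolic subgroup, so $O_p(H)=1$ by the Borel--Tits theorem. Otherwise apply Lemma~\ref{lin} to the Sylow $p$-subgroup of the preimage of $O_p(H)$. In (b), either $r\ge2e+1$ or $|y|\ge(e+1)^2$, so $\varphi(|y|)\ge2e>n$. In (c), $2\varphi(|y|)\ge2e>n$. In (d), $\varphi(|y|)\ge r-1\ge n$, and the case $n=r-1$ is excluded by the lemma.
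\end{proof}

\begin{lemma}\label{two}
Let $S=\Omega^\circ(7,q)$ or $\POm^+(8,q)$, with $q$ odd. Then $2$ is joined to some primitive prime divisor of $q^3-1$.
\end{lemma}

\begin{proof}
The integer $(q^2+q+1)/\gcd(3,q-1)$ is at least $13$, and its prime divisors are primitive and congruent to $1$ modulo $6$. So for one of them, $r$ say, the cyclic Sylow $r$-subgroup has order at least $13$. By Lemmas~\ref{lin} and~\ref{cyc}, $H\le N$.

Now $C_S(R)$ is a section of $C_{q^3-1}\times C_{q-1}$, and $N/C_S(R)$ is cyclic of order $6$, its involution acting by inversion. A $2$-element of $N\setminus C_S(R)$ both centralises and inverts its square, so it has order at most $4$. Thus the $2$-elements of $N$ have order at most $\max\{4,(q-1)_2\}<(q^2-1)_2$. But $S$ contains $\SL(3,q)$, which has elements of order $q^2-1$.
\end{proof}

We can now deal with most of the classical groups. Note that $\PSU(4,q)\cong\POm^-(6,q)$ and $\PSU(4,2)\cong\PSp(4,3)$.

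\begin{proposition}\label{large}
Let $S$ be linear with $n\ge4$, unitary with $n\ge5$, or symplectic or orthogonal with $n\ge6$. Assume that $S$ is not in Table~{\rm\ref{sptab}}, and that $n\ge10$ if $\hat S=\Omega^+(n,q)$. Then $\Gamma(S)$ is connected.
\end{proposition}

\begin{proof}
Put $e=n-2$ for $\Omega^+(n,q)$. Put $e=n-1$ for orthogonal groups of odd dimension and unitary groups of even dimension. In all other cases put $e=n$. By Theorem~\ref{zs} there is an $e$-prime; choose one, $r$, with $|y|$ as large as possible. The subspace $W$ has no nonzero singular vector, and $r\ge2e+1$ in the unitary case. So Theorem~\ref{zs} and Lemma~\ref{norm} give $H\le N$ for all $p\ne r$, except possibly when $p=2$ and $S$ is $\PSL(4,3)$, $\Omega^\circ(7,3)$ or $\Omega^\circ(7,5)$. Automorphisms of $S$ are induced by semilinear maps and duality, so they preserve $\nu$.

For an odd prime $p\ne\ell$, let $\delta(p)$ be the order of $q$ modulo $p$ in the linear case, and the order of $-q$ in the unitary case. In the other cases let it be the least even multiple of the order of $q$. Then $\delta(p)$ divides $p-1$. If $p\in\pi(S)$ and $\delta(p)\ge2$, then $\hat S$ has an element $x$ of order $p$ with $\dim[V,x]=\delta(p)$.

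{\bf(1)} \emph{The prime $\ell$ is joined to every $e$-prime.}

Lemma~\ref{norm}(a) applies to every $e$-prime. Let $x$ be a transvection, or a long root element in the orthogonal case. Then $\nu(x)<e/2$. If $x\in\hat N$, then $x$ is trivial on $U$ by \eqref{nu}, so $[V,x]\le W$. This is impossible, as $[V,x]$ is nonzero and totally singular.

{\bf(2)} \emph{An odd prime $p\ne\ell$ that is not an $e$-prime is joined to $r$, except possibly when
\begin{enumerate}
\item[(i)] $S$ is linear and $\delta(p)=n/2$; or
\item[(ii)] $S$ is linear or unitary, $p=e$ and $\delta(p)=p-1$.
\end{enumerate}
If $q$ is odd, then $2\sim r$, except possibly for $\PSL(4,q)$, $\Omega^\circ(7,3)$ and $\Omega^\circ(7,5)$.}

We may assume that $p$ divides $|N|$. Suppose that $p$ is odd. Then $p$ divides $|T|$, or $e$, or the order of the isometry group of $W$. In the first case $\delta(p)$ is a proper divisor of $e$, and $e/\delta(p)$ is odd unless $S$ is linear. In the second case $\delta(p)<e/2$ unless (ii) holds. In the third case $\delta(p)\le n-e<e/2$. So we may assume that $\delta(p)<e/2$. This does not occur for $\PSL(4,q)$, where $|N|$ divides $4(q+1)(q^2+1)$. Hence $e\ge5$.

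If $p$ is odd and $\delta(p)\ge2$, take $x$ of order $p$ with $\dim[V,x]=\delta(p)$. If $p=2$ or $\delta(p)=1$, take $x\in\hat S$ with eigenvalues $\lambda,\lambda^{-1},1,\dots,1$, where $\lambda$ has order $p$. (In the orthogonal case, $x$ is $-1$ on a plane of suitable type.) Then $n-e<\nu(x)<e/2$, and \eqref{nu} gives $p\sim r$, unless $\hat S=\Omega^+(n,q)$ and $\nu(x)=2$.

In that case $p$ divides $q^2-1$ and $e\ge8$. Take instead $x\in\SL(2,q)\le\Omega^+(4,q)$, of order $p$ if $p$ is odd and of order $4$ if $p=2$. Then $\dim[V,x]=\dim[V,x^2]=4$. Suppose that an element $x$ with this property lies in $\hat N$. Then $\dim C_U(x)\ge e-4\ge e/2$. Also $x^2$ is nontrivial on $U$, since $\dim W=2$. Nonidentity elements of $T$ fix no nonzero vector, so $x$ induces a field automorphism of order at least $3$. This gives $\dim C_U(x)\le e/3$, a contradiction.

{\bf(3)} \emph{Linear groups of even dimension.}

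Let $r'$ be an $(n-1)$-prime, and let $\hat N'$ be the corresponding normaliser. As $r'\ge2n-1$, Lemma~\ref{norm}(b) applies to $r'$. If $\delta(p)>1$ divides $n$, then $\hat S$ has an element of order $p$ with no eigenvalue in $\mathbb F_q$. Every element of $\hat N'$ fixes a line, so $p\sim r'$. This applies to $p=r$ and to the primes in (i).

If $n=4$ and $q$ is odd, then $(q^3-1)_2=(q-1)_2$, so the $2$-elements $g\in\hat N'$ have $\nu(g)\le1$. Using $\mathrm{diag}(-1,-1,1,1)$ we obtain $2\sim r'$.

{\bf(4)} \emph{The primes in {\rm(ii)}.}

Here $p\ge5$ and $n\in\{p,p+1\}$. Suppose that $S\ne\PSU(5,2)$. By Theorem~\ref{zs} there is an odd prime $s$ with $\delta(s)=n-2$ if $n=p$, and $\delta(s)=n$ if $n=p+1$. Then $s>p$, and $s\sim r$ by (2).

The numbers $\delta(p)$ and $\delta(s)$ are distinct and exceed $n/2$. So the Sylow $p$- and $s$-subgroups are cyclic, and there is no element of order $ps$. The automisers of the subgroups of orders $p$ and $s$ have orders dividing $\delta(p)$ and $\delta(s)$, which are prime to $ps$. Hence $S$ has no subgroup of order $ps$. A solvable group of order $p^as^b$, with $a,b>0$ and cyclic Sylow subgroups, has a normal subgroup of prime order and hence a subgroup of order $ps$. So $p\sim s$.

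For $S=\PSU(5,2)$ we join $5$ to $3$. Let $R_5$ have order $5$, so that $|C_S(R_5)|=15$ and $|N_S(R_5)|=60$. Let $X$ be a $\{3,5\}$-subgroup containing $R_5$. By Lemma~\ref{cyc}(a), $R_5$ normalises a Sylow $3$-subgroup $P$ of $X$. The $R_5$-composition factors of $P$ have order $3$ or $3^4$, and at most one has order $3$. A Sylow $3$-subgroup $C_3\times(C_3\wr C_3)$ of $S$ has order $3^5$ and derived group of order $9$, so it is not $R_5$-invariant. Hence $P$ is elementary abelian, whereas $S$ has elements of order $9$.

Finally, for $\Omega^\circ(7,3)$ and $\Omega^\circ(7,5)$, Lemma~\ref{two} joins $2$ to an odd prime. Thus every prime lies in the component of $r$.
\end{proof}

\section{Proof of Theorem B}

We first treat the remaining classical groups.

\begin{proposition}\label{small}
Theorem~B holds for $\PSL(2,q)$ and $\PSp(4,q)$ with $q\ge4$, and for $\PSL(3,q)$, $\PSU(3,q)$ and $\POm^+(8,q)$ with $q\ge3$.
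\end{proposition}

\begin{proof}
{\bf(1)} \emph{Let $S=\PSL(2,q)$ and $d=\gcd(2,q-1)$.}

By Dickson's theorem \cite[II.8.27]{Hu}, a solvable subgroup is isomorphic to $A_4$ or $S_4$, or lies in a Borel subgroup $B$ of order $q(q-1)/d$, or lies in a dihedral group of order $2(q\pm1)/d$. All the edges below are read off from this list.

Suppose that $q$ is a Mersenne prime. If $q>7$, an element of order $(q+1)/2$ joins $2$ to every odd prime. If $q=7$, then $2\sim7$, and the subgroups $S_4$ and $7{:}3$ show that $3$ is strongly isolated. This group is $\PSL(3,2)$.

Otherwise both $q+1$ and $q(q-1)$ have odd prime divisors. Each odd prime dividing the first number is joined to each odd prime dividing the second, so the odd primes lie in one component. If $q\equiv1\pmod8$, we obtain an edge at $2$ from an element of order $4$ and an element of prime power order at least $5$ dividing $(q+1)/2$. If $q\equiv3\pmod4$ and $\ell\ne3$, then $|B|$ is odd and $2\sim\ell$.

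The remaining values of $q$ are those of Table~\ref{exc}. For these, the nontrivial $2$-elements form one class, and every semisimple element of odd order lies in a dihedral group. If $q\equiv5\pmod8$, then $|B|$ is even. If $q$ is an odd power of $3$, then all subgroups of order $3$ are conjugate and $A_4\le S$. So $2$ is strongly isolated.

{\bf(2)} \emph{Let $S=\PSL(3,q)$, with $\ve=1$, or $S=\PSU(3,q)$, with $\ve=-1$.}

The number $t=(q^2+\ve q+1)/\gcd(3,q-\ve)$ is prime to $6$. Each prime divisor $r$ of $t$ is a $3$-prime, with $r\ge7$ and $|N|=3t$. By Lemma~\ref{norm}, $r$ is joined to every prime not dividing $3t$. So the primes other than $3$ lie in one component.

If $\ell=3$, then transvections and regular unipotent elements give two $\Aut(S)$-classes of subgroups of order $3$. If $9\mid q^2-1$, then $S$ has elements of order $9$. In both cases $3\sim r$. So assume that $(q^2-1)_3=3$.

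\emph{Suppose that $3\mid q-\ve$.} Then $|S|_3=9$, and the elements of order $3$ have centralisers of order $(q-\ve)^2$. If $\ve=-1$ and $\ell\ge5$, put $s=\ell$. Otherwise let $s\ge5$ be a prime dividing $q+\ve$; it exists unless $\ve=1$ and $q$ is a Mersenne prime.

Let $X$ be a $\{3,s\}$-subgroup of order divisible by $s$. As $s$ divides neither $|\GL(2,3)|$ nor $q-\ve$, we have $O_3(X)=1$, and so $O_s(X)\ne1$. Hence $X$ lies in a Borel subgroup of $\PSU(3,q)$, of order $q^3(q^2-1)/3$, or in the normaliser of a subgroup of order $s$, of order $2(q^2-1)/3$. Thus $3\nmid|X|$, and $3\sim s$.

Now let $\ve=1$ and let $q\ge7$ be a Mersenne prime. Take $u\in S$ of order $2(q+1)\ge16$, and let $X$ be a $\{2,3\}$-subgroup containing $u$. Since $u$ cannot act faithfully on $O_3(X)$, we have $O_2(X)\ne1$. The group $A=\Omega_1(Z(O_2(X)))$ has order at most $4$, so $u^2$ centralises it. The centraliser of a four-group is a split torus, which has no element of order $4$. So $|A|=2$ and $X\le C_S(A)\cong\GL(2,q)/C_3$. The image of $X$ in $\PGL(2,q)$ contains an element of order $q+1\ge8$, so it is a $2$-group by Dickson's theorem. The kernel has order dividing $(q-1)/3$. Thus $3\nmid|X|$, and $3\sim2$.

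\emph{Suppose that $3\mid q+\ve$.} Then $|S|_3=3$. Every semisimple element is conjugate into one of the solvable groups $(q-\ve)^2{:}S_3$, $C_{q^2-1}$ and $N$, all of order divisible by $3$. If $\ve=-1$, then the Borel subgroup also has order divisible by $3$. If $\ve=1$ and $\ell=2$, then $S_4\le\SL(3,2)$ meets every unipotent class of $S$. So $3$ is strongly isolated in these two cases, which are those of Table~\ref{exc}.

Finally let $\ve=1$ and $\ell\ge5$. Suppose that a $\{3,\ell\}$-subgroup $X$ of order divisible by $3$ contains a regular unipotent element. The normaliser of a subgroup of order $3$ has order $2(q^2-1)$, so $O_3(X)=1$. Hence $X$ lies in a maximal parabolic subgroup. Its image in $\PGL(2,q)$ is a $\{3,\ell\}$-group of order divisible by $3\ell$. As $3\nmid q-1$, this contradicts Dickson's theorem. So $3\sim\ell$.

{\bf(3)} \emph{Let $S=\PSp(4,q)$.}

Every odd prime $r$ dividing $q^2+1$ is a $4$-prime. Its normaliser $N$ is an extension of a group of odd order $(q^2+1)/\gcd(2,q-1)$ by $C_4$. The group $S$ has two $\Aut(S)$-classes of involutions. So every prime $p$ not dividing $|C_S(R)|$ is joined to $r$, provided that $H\le N$. By Lemma~\ref{norm} this holds for every $r$ when $p=\ell$. It holds for every $p$ when $|y|>5$, and such an $r$ exists by Theorem~\ref{zs}. Hence $\Gamma(S)$ is connected.

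{\bf(4)} \emph{Let $S=\POm^+(8,q)$.}

Let $r_+$ and $r_-$ be primitive prime divisors of $q^3-1$ and $q^6-1$. Their Sylow subgroups are cyclic, and the normaliser $N_\ve$ belonging to $r_\ve$ has order dividing $6(q^3-\ve)(q-\ve)$. Let $p\ne\ell$ be odd, and choose $\ve$ with $p\nmid q^3-\ve$. As $2\varphi(r_\ve)>8$, Lemmas~\ref{lin} and~\ref{cyc} give $H\le N_\ve$. So $p\sim r_\ve$ if $p\ge5$; in particular $r_+\sim r_-$. If $p=3$, then $|N_\ve|_3=3$, while $S$ has elements of order $9$ because $9\mid q^3+\ve$. So again $p\sim r_\ve$.

For $p=\ell$, Lemma~\ref{norm}(a) gives $H\le N_-$. Here $|N_-|_\ell\le\ell$, and if $\ell\le3$ then $S$ has elements of order $\ell^2$. So $\ell\sim r_-$. For $p=2\ne\ell$, use Lemma~\ref{two}.
\end{proof}

For the exceptional groups we replace Lemma~\ref{lin} by a dimension count in the Lie algebra. It is in the spirit of the analysis of local subgroups in \cite{CLSS}.

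\begin{lemma}\label{lie}
Let $\bG$ be a simple algebraic group of rank $k$ over $K$. Let $p,r,\ell$ be distinct primes with $r>k+1$. Let $y\in\bG$ be an $r$-element of order $m>1$, let $R\le\gen y$ have order $r$, and suppose that $\bT=C_{\bG}(R)^\circ$ is a maximal torus. Let $E$ be an elementary abelian $p$-subgroup normalised by $y$, with $C_E(R)=1$. Put $\bC=C_{\bG}(E)^\circ$ and $\bT_0=(\bC\cap\bT)^\circ$. Then $\bC$ is reductive with maximal torus $\bT_0$, and
\[\dim\bG-\dim\bC=m(k-\dim\bT_0).\]
\end{lemma}

\begin{proof}
The group $\bC$ is reductive, since $E$ is generated by commuting semisimple elements. By \cite[Theorem 7.5]{St}, the semisimple element $y$ normalises a maximal torus of $\bC$. This torus has dimension less than $r-1$, so it has no automorphism of order $r$. It is therefore centralised by $y$, and equals $\bT_0$.

The Lie algebra $L$ of $\bG$ is the direct sum of $C_L(E)=\mathrm{Lie}(\bC)$ and the weight spaces for the nontrivial characters of $E$. As $C_E(R)=1$, the element $y$ permutes these characters in cycles of length $m$. Its fixed spaces on $L$ and on $\mathrm{Lie}(\bC)$ have dimensions $k$ and $\dim\bT_0$. Hence $k=\dim\bT_0+(\dim\bG-\dim\bC)/m$.
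\end{proof}

\begin{proposition}\label{excep}
Theorem~B holds for the exceptional simple groups of Lie type.
\end{proposition}

\begin{proof}
The groups $G_2(2)'\cong\PSU(3,3)$, ${}^2G_2(3)'\cong\PSL(2,8)$ and ${}^2F_4(2)'$ have already been treated.

{\bf(1)} \emph{Let $S={}^2B_2(q)$.}

By \cite{Su}, every solvable subgroup is conjugate into one of $[q^2]{:}(q-1)$, $D_{2(q-1)}$ and $(q\pm\sqrt{2q}+1){:}4$. So odd primes dividing different members of the coprime triple $q-1$, $q\pm\sqrt{2q}+1$ are joined. The group $S$ has one class of involutions and two mutually inverse classes of elements of order $4$, and no other nontrivial $2$-elements. Hence every $2$-element is conjugate into $[q^2]{:}(q-1)$ and into both groups $(q\pm\sqrt{2q}+1){:}4$. So $2$ is strongly isolated.

{\bf(2)} \emph{Let $S$ be a group in the following table.}

\begin{center}\small
\begin{tabular}{|l|l|r|r|}\hline
$S$&$|T|$&$w$&$h+1$\\ \hline
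${}^2G_2(q)$, $q\ge27$&$q+\sqrt{3q}+1$&6&7\\
$G_2(q)$, $q\ge3$&$q^2+\ve q+1$, with $\ve=-1$ exactly when $3\mid q-1$&6&7\\
${}^3D_4(q)$&$q^4-q^2+1$&4&7\\
${}^2F_4(q)$, $q\ge8$&$q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$&12&13\\
$F_4(q)$, $q$ odd&$q^4-q^2+1$&12&13\\
$F_4(q)$, $q$ even&$q^4+1$&8&13\\
$E_6^\ve(q)$&$(q^6+\ve q^3+1)/\gcd(3,q-\ve)$&9&13\\
$E_8(q)$&$q^8-q^4+1$&24&31\\ \hline
\end{tabular}
\end{center}

Write $S=O^{\ell'}(\bG^F)$, where $\bG$ is adjoint, of rank $k$ and Coxeter number $h$. Thus $\dim\bG=k(h+1)$. We use the following standard facts; see \cite[Chapter 25]{MT} and \cite[Section 4.10]{GLS}. There is an $F$-stable maximal torus $\bT$ such that $T=\bT\cap S$ has the stated order and $\bT$ has no proper nontrivial $F$-stable subtorus. Let $r$ be any prime dividing $|T|$. Then $T$ contains a cyclic Sylow $r$-subgroup of $S$, and $C_{\bG}(R)^\circ=\bT$ and $C_S(R)=T$. The group $N/T$ is cyclic of order $w$, and $r$ does not divide the order of any proper parabolic subgroup.

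In every row $r\ge h+1>k+1$ and $|T|>h+1$. So $r$ can be chosen with $|y|\ne h+1$.

Let $p\nmid|T|$. We claim that $H\le N$ if $p=\ell$, and also if $p\ne\ell$ and $|y|\ne h+1$. It is enough to show that $O_p(H)=1$. For $p=\ell$ this follows from the Borel--Tits theorem. Otherwise, suppose that $E=\Omega_1(Z(O_p(H)))\ne1$. Since $p\nmid|C_S(R)|$, Lemma~\ref{lie} applies. The torus $\bT_0$ is $F$-stable and does not contain $R$, so it is trivial. Then $\bC=1$ and $|y|=h+1$, a contradiction. The claim follows.

The Sylow $p$-subgroups of $N$ are cyclic of order $w_p$. So $p\sim r$ if $p\nmid w$. For $p\mid w$ we need a $p$-element of order greater than $w_p$, or two $\Aut(S)$-classes of subgroups of order $p$. These are provided as follows.
\begin{itemize}
\item The group ${}^2G_2(q)$ has elements of order $9$.
\item The group $G_2(q)$ has elements of order $8$, and of order $9$ if $\ell=3$.
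\item The group ${}^3D_4(q)$ contains $G_2(q)$ and $\SL(2,q^3)$, so it has elements of orders $8$ and $9$. It is contained in $F_4(q)$, $E_6^\ve(q)$, $E_7(q)$ and $E_8(q)$.
\item For even $q$, both ${}^2F_4(q)$ and $F_4(q)$ contain ${}^2F_4(2)'$, which has elements of order $16$. The group $E_8(q)$ has elements of order $16$ in a subgroup of type $\SL(9,q)$.
\item If $\ell=3$, regular unipotent elements of $E_6^\ve(q)$ and $E_7(q)$ have order $27$.
\item If $\ell\ne3$, each of $G_2(q)$, $E_6^\ve(q)$ and $E_7(q)$ has two elements of order $3$ with nonisomorphic centralisers \cite[Table 4.7.3A]{GLS}.
\end{itemize}
This covers all cases except $p=2$ in ${}^2G_2(q)$ and $p=3$ in ${}^2F_4(q)$. Apart from these, $\ell$ is joined to all primes dividing $|T|$, and one of those primes is joined to all primes not dividing $|T|$.

In ${}^2G_2(q)$, the nontrivial $2$-elements form one class and every Sylow normaliser has even order \cite{Wa}. So $2$ is strongly isolated.

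For $S={}^2F_4(q)$ we use \cite{Ma}. Let $s$ be a prime dividing $q-1$, so $s\ge7$. The group $S$ has $3$-rank $2$, and has an element $u$ of order $s$ with centraliser $C_{q-1}\times{}^2B_2(q)$, of order prime to $3$. Let $X$ be a $\{3,s\}$-subgroup containing $u$. As $s\nmid|\GL(2,3)|$, the element $u$ centralises $\Omega_1(Z(O_3(X)))$. So $O_3(X)=1$, and $Y=O_s(X)$ contains $C_X(Y)$. A split torus of order $(q-1)^2$ contains a Sylow $s$-subgroup of $S$. Hence $N_S(Y)/C_S(Y)$ is a section of the Weyl group $D_{16}$. Thus $3\nmid|X|$, and $3\sim s$.

{\bf(3)} \emph{Let $S=E_7(q)$.}

For $\ve=\pm1$, let $r_\ve$ be a prime dividing $(q^6+\ve q^3+1)/\gcd(3,q-\ve)$. This number exceeds $19$ unless $(q,\ve)=(2,-1)$. Apart from that case, we choose $r_\ve$ with $|y|\ne19$. The Sylow subgroup is again cyclic, and $\bT=C_{\bG}(R)^\circ$ is a maximal torus. Also $N=T_\ve.18$, where
\[|T_\ve|=|C_S(R)|=(q-\ve)(q^6+\ve q^3+1)/\gcd(2,q-1).\]
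The orders of $T_+$ and $T_-$ are coprime. The proper nontrivial $F$-stable subtori of $\bT$ have dimensions $1$ and $6$, and the latter contains $R$.

Let $p\notin\{\ell,r_+\}$, and choose $\ve$ with $p\nmid|T_\ve|$, taking $\ve=1$ if possible. For $q=2$ this is always possible, as $|T_+|=73$. If $O_p(H)\ne1$, apply Lemma~\ref{lie} as in (2). Then $\dim\bT_0\le1$. If $\bT_0=1$, then $|y|=19$, which was excluded. Otherwise $\dim\bC\in\{1,3\}$ and $133-\dim\bC=6|y|$, which is impossible for odd $|y|$. So $H\le N$, and the list in (2) shows that $p\sim r_\ve$. In particular $r_-\sim r_+$.

Finally, $r_-$ does not divide the order of any proper parabolic subgroup. So the Borel--Tits theorem and the same list give $\ell\sim r_-$.
\end{proof}

By the classification of finite simple groups, Propositions~\ref{alt}, \ref{spor}, \ref{large}, \ref{small} and~\ref{excep} together prove Theorem~B.

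\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Let $S$ be a nonabelian composition factor of $G$, and choose a chief factor $M/L\cong S^k$. Suppose that some $p\in\pi$ and $r\notin\pi$ are joined in $\Gamma(S)$, by means of the elements $x$ and $y$. Lift $(x,\dots,x)$ to a $p$-element $u\in M$, and $(y,\dots,y)$ to an $r$-element $v\in M$.

By assumption, some $\gen{u,v^g}$ is $\pi$-separable. By Lemma~\ref{hall} we may change $g$ so that this subgroup is solvable. Its projection to the first factor of $S^k$ is $\gen{x,y^\alpha}$ for some $\alpha\in\Aut(S)$, and this group is nonsolvable. This is a contradiction.

So $\pi(S)\cap\pi$ is a union of components of $\Gamma(S)$, and Theorem~B gives (1) or (2). The converse holds because $p_0$ is strongly isolated.
\end{proof}

The remark following Theorem~A holds because every group in Table~\ref{exc} has even order divisible by $3$ or $5$.

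\begin{proof}[Proof of Theorem A$'$]
If $G$ is $p$-solvable, apply Lemma~\ref{hall}, or Sylow's theorem when $y$ is a $p$-element. For the converse, apply Theorem~A with $\pi=\{p\}$. As $|\pi(S)|\ge3$ for a nonabelian simple group $S$, case (2) requires $p=p_0$, and this has been excluded.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\{2,3,5\}\subseteq\sigma$. Suppose that $G$ satisfies the hypothesis in (1) and has a nonabelian composition factor $S$. By Theorem~A, each of $2,3,5$ that divides $|S|$ is the prime $p_0$ of $S$ in Table~\ref{exc}. No group occurs in both rows, by Theorem~B. Yet $|S|$ is divisible by at least two of these primes, a contradiction.

For the converse it suffices to find, whenever $\{2,3,5\}\not\subseteq\sigma$, a group $S$ in Table~\ref{exc} with $\sigma\cap\pi(S)\subseteq\{p_0\}$. Let $f\ge5$ be a prime larger than all members of $\sigma$. If $3\notin\sigma$, take $\PSL(2,2^f)$, whose prime divisors are $2$, $3$ and primes greater than $f$. If $5\notin\sigma$, take ${}^2B_2(2^f)$, whose prime divisors are $2$, $5$ and primes greater than $f$.

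If $2\notin\sigma$, use Dirichlet's theorem to choose a prime $q$ with $q\equiv4\pmod9$ and $q\equiv2\pmod p$ for all $p\in\sigma\setminus\{3\}$. Then $q^3(q^2-1)(q^3+1)\equiv216\not\equiv0\pmod p$ for each such $p$, and we take $\PSU(3,q)$.
\end{proof}

\begin{thebibliography}{DGHP}

\bibitem[Ch]{Ch} X. Chen, On the converse of Hall's theorem, arXiv:1508.00250.

\bibitem[CLSS]{CLSS} A. M. Cohen, M. W. Liebeck, J. Saxl and G. M. Seitz, The local maximal subgroups of exceptional groups of Lie type, finite and algebraic, \emph{Proc. London Math. Soc.} (3) 64 (1992), 21--48.

\bibitem[At]{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[DGHP]{DGHP} S. Dolfi, R. M. Guralnick, M. Herzog and C. E. Praeger, A new solvability criterion for finite groups, \emph{J. London Math. Soc.} (2) 85 (2012), 269--281.

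\bibitem[DHP]{DHP} S. Dolfi, M. Herzog and C. E. Praeger, A new solvability criterion for finite groups, arXiv:1007.5394.

\bibitem[Du]{Du} Z. Du, Hall subgroups and $\pi$-separable groups, \emph{J. Algebra} 195 (1997), 501--509.

\bibitem[Fe]{Fe} W. Feit, On large Zsigmondy primes, \emph{Proc. Amer. Math. Soc.} 102 (1988), 29--36.

\bibitem[Go]{Go} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, 1980.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[GKPS]{GKPS} R. Guralnick, B. Kunyavski\u\i, E. Plotkin and A. Shalev, Thompson-like characterizations of the solvable radical, \emph{J. Algebra} 300 (2006), 363--375.

\bibitem[GSW]{GSW} R. M. Guralnick, J. Shareshian and R. Woodroofe, Infinitely many finite simple groups of Lie type are not generated invariably by two elements of prime order, arXiv:2609.31861.

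\bibitem[GW]{GW} R. M. Guralnick and J. S. Wilson, The probability of generating a finite soluble group, \emph{Proc. London Math. Soc.} (3) 81 (2000), 405--427.

\bibitem[Ha]{Ha} P. Hall, Theorems like Sylow's, \emph{Proc. London Math. Soc.} (3) 6 (1956), 286--304.

\bibitem[Hu]{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[KL]{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem[Ma]{Ma} G. Malle, The maximal subgroups of ${}^2F_4(q^2)$, \emph{J. Algebra} 139 (1991), 52--69.

\bibitem[MT]{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge Univ. Press, 2011.

\bibitem[Na]{Na} J. Nagura, On the interval containing at least one prime number, \emph{Proc. Japan Acad.} 28 (1952), 177--181.

\bibitem[St]{St} R. Steinberg, Endomorphisms of linear algebraic groups, \emph{Mem. Amer. Math. Soc.} 80 (1968).

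\bibitem[Su]{Su} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} (2) 75 (1962), 105--145.

\bibitem[T]{T} J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.

\bibitem[TV]{TV} H. P. Tong-Viet, Variations on the Thompson theorem, arXiv:2402.17883.

\bibitem[TK]{TK} V. N. Tyutyanov and V. N. Kniahina, Finite groups with biprimary Hall subgroups, \emph{J. Algebra} 443 (2015), 430--440.

\bibitem[Wa]{Wa} H. N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\bibitem[Z]{Z} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
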